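# The lower central series of graph products of abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the isomorphism type of every lower central quotient of every finitely generated graph product of abelian groups. We also prove that the integral dimension series of a graph product of abelian groups is its lower central series. When all vertex groups have order 2, our formula proves the conjecture of Vylegzhanin and Veryovkin on the Lie algebra of a right-angled Coxeter group. We deduce a presentation of that Lie algebra.

## 1. Introduction

For a group $G$, let $\gamma_n(G)$ be the lower central series and $L_n(G)=\gamma_n(G)/\gamma_{n+1}(G)$. Write $L(G)=\bigoplus_{n\ge1}L_n(G)$ and $L'(G)=\bigoplus_{n\ge2}L_n(G)$. Let $I(G)\subset\mathbb Z[G]$ be the augmentation ideal, and let $D_n(G)=G\cap(1+I(G)^n)$. Throughout, $\mathbb Z_p$ denotes the $p$-adic integers.

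The *graph product* of groups attached to the vertices of a simple graph $\Gamma$ is their free product, modulo the relations that groups at adjacent vertices commute. If all vertex groups have order 2, it is the right-angled Coxeter group $RC_\Gamma$.

### Previous results

Let $\Gamma$ have vertex set $[m]=\{1,\dots,m\}$. Consider the Lie algebra over $\mathbb F_2$ with generators $x_1,\dots,x_m$ and relations $[x_i,x_j]=0$ for the edges of $\Gamma$. Let $N_\Gamma$ be the subalgebra generated by the nested commutators $[x_{i_1},[\dots[x_{i_k},x_j]\dots]]$, $k\ge1$, without repeated letters. By [VV, Proposition 3.2], this is the algebra $N_{\mathcal K}$ of Vylegzhanin and Veryovkin, where $\mathcal K$ is the clique complex of $\Gamma$.

Their main theorem [VV, Theorem 4.3] gives a surjection of graded Lie algebras
$$\psi:N_\Gamma[t]\longrightarrow L'(RC_\Gamma),\qquad \deg t=1,$$
under which $t$ corresponds to squaring. They conjecture that $\psi$ is an isomorphism (Conjecture 4.4), verify this in degrees 2 and 3, and ask for a presentation of $L(RC_\Gamma)$ (Problem 6.11).

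For general $\Gamma$, the group $L_n(RC_\Gamma)$ was known for $n\le3$ by Veryovkin [Ve], and for $n=4$ by Veryovkin and Rahmatullaev [VR]. Free products of elementary abelian 2-groups were treated by Waldinger [Wa] and in Prener's thesis; see [VR, VV].

For other orders, the problem goes back to Struik [St], who determined the nilpotent quotients of free products of cyclic $p$-groups up to class $p+1$. Further special cases of free products appear in [Ga, WG], and Labute [La] computed $L(\mathbb Z/p*\mathbb Z)$. Under torsion-freeness hypotheses, $L(G)$ is the graph product of the vertex Lie algebras; see Shmel'kin [Sh], Duchamp–Krob [DK] and Hamza [Ham]. That description already fails for $\mathbb Z/2*\mathbb Z/2$.

### New results

The following theorems have no restriction on the graph, the degree or the torsion. To my knowledge, they were previously known only in special cases such as those above.

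**Theorem A.** *Let $G$ be a graph product of abelian groups. Then $D_n(G)=\gamma_n(G)$ for all $n$. If $G$ is finitely generated, the natural map $L_n(G)\to I(G)^n/I(G)^{n+1}$ is a split injection.*

Thus $L(G)$ is the Lie subring of $\bigoplus_n I(G)^n/I(G)^{n+1}$ generated in degree one. For general groups, $D_n\neq\gamma_n$ is possible [Ri].

A finitely generated abelian vertex group can be replaced by a clique of cyclic groups. So let $G$ be the graph product of cyclic groups $C_1,\dots,C_m$ of arbitrary finite or infinite orders. Fix a prime $p$ and put
$$e_s=p^{s-1}(p-1)\quad(s\ge1),\qquad r_j=v_p(|C_j|)\quad(C_j\text{ finite}).$$

A *profile* is a vector $\mathbf s=(s_j)$ of integers $0\le s_j\le r_j$, indexed by the vertices with finite $C_j$. Given a profile, put
$$\theta_j=1+t+\dots+t^{p^{s_j}-1}\quad(C_j\text{ finite}),\qquad \theta_j=\frac1{1-t}\quad(C_j\text{ infinite}).$$
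Define integers $\nu_d(\mathbf s)$ and $\beta_d(\mathbf s)$ by
$$\prod_{d\ge2}(1-t^d)^{\nu_d(\mathbf s)}=\sum_{\sigma}\prod_{j\in\sigma}(1-\theta_j)\prod_{j\notin\sigma}\theta_j,
\qquad \nu_d(\mathbf s)=\sum_{\mathbf s'\le\mathbf s}\beta_d(\mathbf s').\tag{1}$$
Here $\sigma$ runs over the cliques of $\Gamma$, including the empty one, and profiles are compared coordinatewise. Set $\beta_d=0$ for $d<2$. With the conventions $\min\varnothing=\infty$ and $\max\varnothing=0$, put
$$c(\mathbf s)=\min\{r_j-s_j:s_j>0\},\qquad
W_{\mathbf s}(a)=\sum_{l=0}^{a-1}\max\{e_{s_j}:s_j>0,\ r_j-s_j\le l\}.$$

**Theorem B.** *For all $n\ge2$ and $i\ge0$,*
$$\dim_{\mathbb F_p}\frac{p^iL_n(G)}{p^{i+1}L_n(G)}
=\sum_{\mathbf s}\ \sum_{\substack{a\ge0\\ \min(a,c(\mathbf s))=i}}\beta_{\,n-W_{\mathbf s}(a)}(\mathbf s).$$

As $p$ and $i$ vary, these numbers determine the finitely generated abelian group $L_n(G)$.

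For example, suppose every $C_j$ has order $p^r$. A profile with largest entry $s>0$ has $c=r-s$ and $W(a)=\max(a-c,0)\,e_s$. Put $V_s=\sum_d\nu_d(s,\dots,s)t^d$. For $1\le s\le r$, Theorem B becomes
$$\sum_{n\ge2}\dim\frac{p^{r-s}L_n(G)}{p^{r-s+1}L_n(G)}\,t^n=V_{s-1}+\frac{V_s-V_{s-1}}{1-t^{e_s}}.\tag{2}$$
In particular, $L_n(\mathbb Z/4*\mathbb Z/4)\cong\mathbb Z/4\oplus(\mathbb Z/2)^{k_n}$, where $k_2,\dots,k_6=0,1,2,5,7$. For free products of three and four groups of order 2, formula (2) gives the known values $\dim L_4=8$ and $32$ recorded in [VR].

**Theorem C.** *Let $\Gamma$ be any graph on $[m]$.*

1. *The map $\psi:N_\Gamma[t]\to L'(RC_\Gamma)$ is an isomorphism.*
2. *The Lie algebra $L(RC_\Gamma)$ over $\mathbb F_2$ has generators $x_1,\dots,x_m$ and the following defining relations. Here $A_i=\operatorname{ad}x_i$, and $y$ runs over the generators and all their nested commutators.*

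$$\begin{aligned}
&\text{(R0)}\quad [x_i,x_j]=0\ \text{ for edges }\{i,j\}, &&\text{(R1)}\quad A_i^2x_j=A_j^2x_i,\\
&\text{(R2)}\quad A_i^2A_jy=A_iA_j^2y, &&\text{(R3)}\quad [A_iy,A_i^2y]=0.
\end{aligned}$$

### Method

The main step is Proposition 3.4. It shows that the $p$-adic leading terms of the augmentation powers of a finite abelian $p$-group form explicit monomial ideals. This property lets us pass from tensor powers to Lie powers (§4). We then remove one vertex of $\Gamma$ at a time, in the manner of Lazard elimination, using a twisted form of the Magnus expansion (§5).

Augmentation powers and quotients of finite abelian groups were determined in other forms by Hales [Hal], Bak–Tang [BT] and Chang–Tang [CT]. We prove the form we need directly.

## 2. Filtrations and weights

A *filtered module* is a module $M$ with submodules $M=F_0M\supset F_1M\supset\cdots$. We put $F_nM=M$ for $n<0$. Tensor products are filtered by the images of $\sum_{a+b=n}F_a\otimes F_b$. Group rings and permutation modules are filtered by the powers of the augmentation ideal. Augmentation ideals carry the induced filtration.

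For the fixed prime $p$, put
$$F_{n,i}M=p^iF_nM+F_{n+1}M.$$
These submodules decrease as $\kappa=(n,i)$ increases lexicographically.

Let $\mathcal P$ be a finite list of pairs $(s,c)$ with $s\ge1$ and $c\ge0$. Define
$$c(\mathcal P)=\min\{c:(s,c)\in\mathcal P\},\qquad
W_{\mathcal P}(a)=\sum_{l=0}^{a-1}\max\{e_s:(s,c)\in\mathcal P,\ c\le l\}.$$

The ring $\mathbb Z_p[\mathbb Z/p^r]=\mathbb Z_p[x]/((1+x)^{p^r}-1)$ has basis $x^\alpha$, $0\le\alpha<p^r$. To $x^\alpha$ with $\alpha>0$ we attach the pair $(s,r-s)$, where $p^{s-1}\le\alpha<p^s$. A tensor product $b$ of such monomials has a total degree $\deg b$ and a list $\mathcal P(b)$ of pairs. For $a\ge0$, its *weight* is
$$\operatorname{wt}(a,b)=\big(\deg b+W_{\mathcal P(b)}(a),\ \min(a,c(\mathcal P(b)))\big).\tag{3}$$

For a submodule $X$ of a finitely generated free $\mathbb Z_p$-module $T$, put
$$\operatorname{in}_aX=\{u\bmod p: u\in T,\ p^au\in X\}\subset T/pT.$$
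If $X\subset Y\subset T$, the images of $Y\cap p^aT$ form a separated filtration of $Y/X$. Hence
$$\operatorname{length}(Y/X)=\sum_{a\ge0}\big(\dim\operatorname{in}_aY-\dim\operatorname{in}_aX\big).\tag{4}$$

## 3. Finite abelian $p$-groups

Write $\zeta=1+z$. For $s\ge1$ and $c\ge0$, put
$$g_{s,c}=\frac{\zeta^{p^{s+c}}-1}{\zeta^{p^{s-1}}-1}=\prod_{l=s}^{s+c}\Phi_{p^l}(\zeta),\qquad
O_{s,c}=\mathbb Z_p[z]/(g_{s,c})=\mathbb Z_p[[z]]/(g_{s,c}).$$
Filter $O_{s,c}$ by the powers of $z$. Then $O_{s,c}/F_1=\mathbb Z/p^{c+1}$. Tensor products of these rings are local, since they are finite over $\mathbb Z_p$ and each variable is nilpotent modulo $p$.

**Lemma 3.1.** *There are $\mathbb Z_p$-linear maps as follows.*

(a) *For $1\le s\le r$ and $0\le\alpha<p^s$, a map $\phi_\alpha:\mathbb Z_p[\mathbb Z/p^r]\to O_{s,r-s}$ with $\phi_\alpha(F_n)\subset F_{n-\alpha}$ and $\phi_\alpha(x^\beta)\equiv\delta_{\alpha\beta}\pmod{F_1}$.*

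(b) *For $s\le s'$, a filtered ring homomorphism $O_{s,c}\to O_{s',c}$.*

(c) *A map $\tau:O_{s,c}\to O_{s,c+1}$ such that $\tau(F_n)\subset F_{n-e_s}$ and $\tau(1)$ is a unit.*

*Proof.* For a set $S$ of $d+1$ nonnegative integers, consider the divided difference
$$\partial_Su=\sum_{\nu\in S}\frac{u(\zeta^\nu)}{\prod_{\mu\in S\setminus\{\nu\}}(\zeta^\nu-\zeta^\mu)},$$
where $u$ is regarded as a function of $\zeta$. It sends $z^n$ to the complete symmetric polynomial of degree $n-d$ in the elements $\zeta^\nu-1$, and to zero if $n<d$. Thus $\partial_S$ acts on $\mathbb Z_p[z]$ and on $\mathbb Q_p[[z]]$, and it lowers the order in $z$ by at most $d$. The constant term of $\partial_Su$ is the coefficient of $z^d$ in $u$.

(a) Identify $x$ with $z$ and take $S=\{0,\dots,\alpha\}$. Suppose $\zeta^{p^r}-1$ divides $u$. At a root of $g_{s,r-s}$, the nodes $\zeta^\nu$ are distinct zeros of $u$, so $\partial_Su$ vanishes there. Since $g_{s,r-s}$ is monic with simple roots, it divides $\partial_Su$. Hence $\partial_S$ induces the required map.

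(b) Send $\zeta$ to $\zeta^{p^{s'-s}}$.

(c) Write $g=g_{s,c}$, $\tilde g=g_{s,c+1}$ and $e=e_s$. The set
$$S=\{1\}\cup\{pb:0<b<p^s,\ p\nmid b\}$$
has $e+1$ elements. For $u\in\mathbb Z_p[z]$, put $\tau(u)=\tilde g\,\partial_S(u/g)$.

We first show that this rational function has no pole in the disc $|z|<1$ of $\overline{\mathbb Q}_p$. By partial fractions, $\partial_S(u/g)$ is a polynomial plus a linear combination of the functions
$$\partial_S\frac1{\rho-\zeta}=\prod_{\nu\in S}\frac1{\rho-\zeta^\nu},$$
where $\rho$ is a root of unity of order $p^l$ with $s\le l\le s+c$.

Suppose $|\zeta_0-1|<1$ and $\zeta_0^\nu=\rho$. Then $\zeta_0$ is a root of unity of $p$-power order. Its order is $p^l$ if $\nu=1$, and $p^{l+1}$ otherwise. In both cases $\tilde g$ vanishes at $\zeta_0$. Moreover, $\zeta_0$ and $\rho$ determine $\nu$, because in the second case $\zeta_0^p$ has order at least $p^s$. So each product has at most a simple pole at $\zeta_0$, and $\tilde g$ cancels it.

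By its definition, $\tau(u)$ is a quotient of elements of $\mathbb Z_p[z]$ with monic denominator. By Gauss's lemma this remains true in lowest terms. The roots of the reduced denominator are integral and lie outside $|z|<1$, so its constant term is a unit. Therefore $\tau(u)\in\mathbb Z_p[[z]]$.

Since $\tau(gu)=\tilde g\,\partial_Su$, we obtain a map $O_{s,c}\to O_{s,c+1}$. It sends $F_n$ into $F_{n-e}$.

Finally, $\Phi_{p^l}(1+z)$ is an Eisenstein polynomial of degree $e_l$ with constant term $p$. Hence $g/p^{c+1}$ has constant term 1, integral coefficients in degrees below $e$, and a coefficient of valuation $-1$ in degree $e$. Its inverse has the same properties. So the coefficient of $z^e$ in $1/g$ has valuation $-c-2$. The constant term of $\tilde g$ is $p^{c+2}$, and therefore $\tau(1)$ is a unit. ∎

**Lemma 3.2.** *Let $\Omega=\bigotimes_{(s,c)\in\mathcal P}O_{s,c}$ and $c_0=c(\mathcal P)$. If $p^a\in F_{n,i}\Omega$, then*
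$$(n,i)\le\big(W_{\mathcal P}(a),\ \min(a,c_0)\big).$$

*Proof.* We have $\Omega/F_1=\mathbb Z/p^{c_0+1}$, read as $\mathbb Z_p$ if $\mathcal P$ is empty. This settles the case $a\le c_0$.

Let $a>c_0$. Since $p^{c_0+1}F_n\subset F_{n+1}$, it suffices to show that $p^a\in F_n\Omega$ implies $n\le W_{\mathcal P}(a)$. For $l\ge c_0$, put
$$\sigma_l=\max\{s:(s,c)\in\mathcal P,\ c\le l\},\qquad
\Omega_l=O_{\sigma_l,l}\otimes\bigotimes_{(s,c)\in\mathcal P,\ c>l}O_{s,c}.$$

Lemma 3.1(b) and multiplication give a filtered ring homomorphism $\Omega\to\Omega_{c_0}$. To map $\Omega_l$ to $\Omega_{l+1}$, apply $\tau$ to the first factor. Then merge all factors with second index $l+1$ by Lemma 3.1(b). This linear map sends 1 to a unit and $F_n$ into $F_{n-e_{\sigma_l}}$. Hence
$$p^a\in F_n\Omega_l\ \Longrightarrow\ p^a\in F_{n-e_{\sigma_l}}\Omega_{l+1}.$$
Iterating, $p^a\in F_n\Omega$ implies $p^a\in F_{n-W_{\mathcal P}(a)}\Omega_a$. But $\Omega_a/F_1=\mathbb Z/p^{a+1}$, so $n\le W_{\mathcal P}(a)$. ∎

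The next lemma gives the opposite estimate.

**Lemma 3.3.** *Let $x$ be one of the variables of $\mathbb Z_p[x_1,\dots,x_k]$, and let $\mathfrak m=(x_1,\dots,x_k)$. Let $s\ge1$ and $N>c\ge0$. Put*
$$f=(1+x)^{p^{s+c}}-1,\qquad d=p^{s-1},\qquad e=e_s,\qquad n=d+(N-c)e.$$
*There is $b\in\mathbb Z_p[x]$ with $b\equiv x^d\pmod p$ and*
$$b\,(p,\mathfrak m^{p^s})^N\subset\mathfrak m^n(p,\mathfrak m^e)^c+(f).$$

*Proof.* A term of degree $l$ whose coefficient has valuation $i$ will be said to have *size* $ie+l$. Put $\Sigma=Ne+d=n+ce$. The ideal $\mathfrak m^n(p,\mathfrak m^e)^c$ contains every term of degree at least $n$ and size at least $\Sigma$.

The coefficient of $x^l$ in $f$ has valuation $s+c-v_p(l)$. The sequence $(s+c-j)e+p^j$ has successive differences $e_j-e$. So the least size of a term of $f$ is $(c+1)e+d$, and it is attained exactly in degrees $d$ and $pd$.

Let $X$ be the $\mathbb Z_p$-module of all sums $uf+v+p^{N+1}y$ with $u,v,y\in\mathbb Z_p[x]$ such that:

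- every term of $u$ has size at least $(N-c-1)e$;
- every term of $v$ has degree at least $n$ and size at least $\Sigma$.

We claim that every $p^ix^l$ of size at least $\Sigma$ lies in $X$. This is clear if $i>N$ or $l\ge n$. Finitely many terms remain, and they satisfy $l\ge d$ and $i\ge c+1$. For such a term, $p^{i-c-1}x^{l-d}f$ lies in $X$. It equals a unit times $p^ix^l$, plus terms for which the pair (size, degree) is lexicographically larger. Descending induction proves the claim.

In particular, $p^Nx^d=uf+v+p^{N+1}y$ with $u,v,y$ as above. Put $b=x^d-py$, so that $p^Nb=uf+v$.

Fix $0\le i\le N$. Write $u=p^iu'+u''$, where $u''$ consists of the terms of $u$ with valuation less than $i$. Then
$$v_i:=p^{N-i}b-u'f=p^{-i}(u''f+v)$$
has integral coefficients, and its terms have size at least $\Sigma-ie$.

If $i=0$, then $u''=0$. If $i\ge1$, the terms of $u''$ have degree at least
$$(N-c-i)e=n-d-ie\ge n-ip^s,$$
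because $d+e=p^s$. In both cases the terms of $v_i$ have degree at least $n-ip^s$. Hence $v_i\mathfrak m^{ip^s}\subset\mathfrak m^n(p,\mathfrak m^e)^c$. Since $v_i\equiv p^{N-i}b\pmod f$, the lemma follows. ∎

**Proposition 3.4.** *Let $R=\bigotimes_{j=1}^k\mathbb Z_p[\mathbb Z/p^{r_j}]$, with its basis of monomials $x^\alpha$, $0\le\alpha_j<p^{r_j}$. Then $\operatorname{in}_aF_\kappa R$ is spanned by the $x^\alpha$ with $\operatorname{wt}(a,x^\alpha)\ge\kappa$.*

*Proof.* Fix $\alpha$. Let $\mathcal P=((s_j,c_j))_{\alpha_j>0}$ be the list of $x^\alpha$, and put $c_0=c(\mathcal P)$.

Suppose that $p^au\in F_{n,i}R$ and that the coefficient of $x^\alpha$ in $u$ is a unit. Let $\phi:R\to\Omega$ be the tensor product of the maps $\phi_{\alpha_j}$, using the augmentation when $\alpha_j=0$. Then $\phi(u)$ is a unit of the local ring $\Omega$, so $p^a\in F_{n-|\alpha|,i}\Omega$. Lemma 3.2 gives $\operatorname{wt}(a,x^\alpha)\ge(n,i)$. This proves one inclusion.

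For the other, we find $u\equiv x^\alpha\pmod p$ with $p^au\in F_{\operatorname{wt}(a,x^\alpha)}R$. If $a\le c_0$, take $u=x^\alpha$.

Otherwise, consider the nondecreasing function $\sigma_l=\max\{s_j:c_j\le l\}$ for $c_0\le l<a$. Choose one variable realizing its initial value and one for each jump. Renumber the chosen variables as $1,\dots,q$, so that
$$c_0=c_1<\dots<c_q<a,\qquad s_1<\dots<s_q.$$
Put $N_j=c_{j+1}$ for $j<q$, and $N_q=a$. Then $W_{\mathcal P}(a)=\sum_{j\le q}(N_j-c_j)e_{s_j}$.

Let $b_j$ be given by Lemma 3.3 for $x_j,s_j,c_j,N_j$. Start from $p^a\in(p,\mathfrak m^{p^{s_q}})^{N_q}$ and multiply successively by $b_q,\dots,b_1$. The lemma applies at every step because $e_{s_{j+1}}\ge p^{s_j}$. With $d=\sum_{j\le q}p^{s_j-1}$, we obtain in $R$
$$p^ab_1\cdots b_q\in\mathfrak m^{d+W_{\mathcal P}(a)}(p,\mathfrak m)^{c_0}\subset F_{d+W_{\mathcal P}(a),\,c_0}R.$$
Modulo $p$, the product $b_1\cdots b_q$ is a monomial of degree $d$ dividing $x^\alpha$. Multiplying it by the complementary monomial gives $u$. ∎

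## 4. Lie powers

Let $\operatorname{Lie}_k(M)$ be the degree $k$ part of the free Lie algebra on a filtered module $M$. We filter it by the images of $F_n(M^{\otimes k})$ under the surjection
$$\omega(u_1\otimes\dots\otimes u_k)=[u_1,[\dots,[u_{k-1},u_k]\dots]].$$
If $M$ is free, then $\operatorname{Lie}_k(M)$ is a direct summand of $M^{\otimes k}$. It has a Hall basis consisting of bracket monomials in any given basis of $M$ [Re].

Let $I_r$ be the augmentation ideal of $\mathbb Z_p[\mathbb Z/p^r]$. Let $\mathbb Z_p\langle d\rangle$ denote $\mathbb Z_p$ with $F_d=\mathbb Z_p$ and $F_{d+1}=0$. Call a filtered module *standard* if it is a finite direct sum of modules
$$I_{r_1}\otimes\dots\otimes I_{r_l}\otimes\mathbb Z_p\langle d\rangle,\qquad l,d\ge0.$$
It has a monomial basis with weights (3), where the last factor contributes $d$ to the degree and no pair to the list.

Proposition 3.4 holds for standard modules, since $I_r$ is a filtered direct summand of the group ring and is spanned by basis monomials. Tensor powers of standard modules are standard. We give a Hall basis element the degree, list and weights of the tensor product of its letters.

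**Proposition 4.1.** *Let $M$ be standard.*

(a) *The map $\operatorname{Lie}_k(M)/F_\kappa\to M^{\otimes k}/F_\kappa$ is injective for every $\kappa$.*

(b) *The length of $F_{n,i}\operatorname{Lie}_k(M)/F_{n,i+1}\operatorname{Lie}_k(M)$ is the number of pairs $(a,b)$ such that $a\ge0$, $b$ is a Hall basis element with $k$ letters, and $\operatorname{wt}(a,b)=(n,i)$.*

*Proof.* Put $T=M^{\otimes k}$ and $\Lambda=\operatorname{Lie}_k(M)\subset T$. Let $X=\omega(F_\kappa T)$ and $Y=\Lambda\cap F_\kappa T$, so that $X\subset Y$.

Grade $T/pT$ by the multiset of basis monomials of $M$ occurring in a tensor. Weights depend only on this multiset. By Proposition 3.4, the space $V=\operatorname{in}_aF_\kappa T$ is therefore a sum of entire homogeneous components.

The map $\omega$ preserves each component, and $\Lambda$ is a direct summand of $T$. Hence
$$\operatorname{in}_aY\subset(\Lambda/p\Lambda)\cap V=\omega(V)\subset\operatorname{in}_aX.$$
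By (4), $X=Y$, which is (a).

The same inclusions show that $\operatorname{in}_aX$ has as a basis the Hall elements $b$ with $\operatorname{wt}(a,b)\ge\kappa$. Another application of (4) gives (b). ∎

## 5. Proofs of Theorems A and B

Let $G$ be a graph product of cyclic groups $C_j=\langle g_j\rangle$, $j\in[m]$, and put $x_j=g_j-1$. For $S\subset[m]$, let $G_S$ be the subgroup generated by the $C_j$ with $j\in S$.

### 5.1. Coset modules

Call two words in the alphabet $[m]$ *equivalent* if they differ by swaps of consecutive letters that are adjacent in $\Gamma$. A word is *reduced* if no equivalent word has two equal consecutive letters. It is *$S$-reduced* if, in addition, no equivalent word ends with a letter of $S$.

We use the normal form theorem for graph products [Gr] in the following form. Each coset in $G/G_S$ has a representative $a_1\cdots a_l$ with $1\ne a_i\in C_{w_i}$ and $w=w_1\cdots w_l$ an $S$-reduced word. This expression is unique up to the swaps above.

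**Lemma 5.1.** *Multiplication gives an isomorphism of filtered abelian groups*
$$\mu:\bigoplus_w I(C_{w_1})\otimes\dots\otimes I(C_{w_l})\longrightarrow\mathbb Z[G/G_S],$$
*where $w$ runs over representatives of the classes of $S$-reduced words, including the empty word.*

*Proof.* The basis element $(a_1-1)\otimes\dots\otimes(a_l-1)$ maps to $a_1\cdots a_lG_S$ plus a combination of cosets with shorter normal forms. So $\mu$ is bijective. Clearly $\mu(F_n)\subset F_n$.

For the reverse inclusion, it suffices to show that $x_j\mu(F_n)\subset\mu(F_{n+1})$. On the summand of a word $w$, there are three cases.

- The word $jw$ is $S$-reduced. Then $x_j$ is adjoined as a new tensor factor, up to a permutation of the factors.
- A word equivalent to $w$ begins with $j$. Then the corresponding factor is multiplied by $x_j$.
- The letter $j$ lies in $S$ and is adjacent to all letters of $w$. Then the product is zero.

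The inclusion holds in each case. ∎

### 5.2. Removing a vertex

Let $S$ be the set of neighbours of $m$. Put
$$B=G_{[m-1]},\qquad H=G_S,\qquad C=C_m,\qquad Q=B\times C.$$
Then $G=B*_H(H\times C)$. Let $E$ be the kernel of the projection $G\to Q$, $g\mapsto\bar g$. It is normally generated by commutators, so $E\subset\gamma_2(G)$.

Consider the filtered $Q$-modules
$$P=\mathbb Z[Q/H]=\mathbb Z[B/H]\otimes\mathbb Z[C],\qquad M=\big(I(B)\,\mathbb Z[B/H]\big)\otimes I(C).$$
As a filtered abelian group, $M$ is a direct summand of $P$. We have
$$F_nM=I(Q)^{n-2}M\qquad(n\ge2).\tag{5}$$
By Lemma 5.1 applied to $B$,
$$M\cong\bigoplus_{w\ne\varnothing}I(C_{w_1})\otimes\dots\otimes I(C_{w_l})\otimes I(C_m),\tag{6}$$
where $w$ runs over the classes of $S$-reduced words in $[m-1]$.

Let $\mathcal B_m$ be the set of monomials $x_{w_1}^{\alpha_1}\otimes\dots\otimes x_{w_l}^{\alpha_l}\otimes x_m^{\alpha_{l+1}}$, with $w$ as in (6). All exponents are positive, and an exponent at a vertex $j$ with finite $C_j$ is less than $p^{r_j}$. Factors at vertices with infinite $C_j$ contribute to the degree but not to the list of pairs. Let $\mathcal H_m$ be a Hall basis on $\mathcal B_m$.

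**Lemma 5.2.** *Both statements of Proposition 4.1 hold for this filtered abelian group $M$, with $\mathcal H_m$ used in the count in (b).*

*Proof.* Fix $\kappa=(n,i)$. The groups $\operatorname{Lie}_k(M)/F_\kappa$ and $M^{\otimes k}/F_\kappa$ depend only on the filtered group $M/F_{n+1}M$, which is finitely generated. Their formation commutes with tensoring by $\mathbb Z_p$.

If $C_j$ is finite, then $(1+x)^{|C_j|}-1$ equals $(1+x)^{p^{r_j}}-1$ times a polynomial whose constant term is prime to $p$. Hence $(I(C_j)/F_{n+1})\otimes\mathbb Z_p\cong I_{r_j}/F_{n+1}$. If $C_j$ is infinite, this module is $\bigoplus_{d=1}^n\mathbb Z_p\langle d\rangle$.

By (6), $(M/F_{n+1})\otimes\mathbb Z_p\cong M'/F_{n+1}$ for a standard module $M'$ whose basis agrees with $\mathcal B_m$ in degrees at most $n$. This proves (b), and it proves (a) after tensoring by $\mathbb Z_p$.

After tensoring by $\mathbb Z_\ell$ for a prime $\ell\ne p$, the subgroup $F_{n,i}$ becomes $F_n$. Injectivity then follows from the same argument at $\ell$ with $\kappa=(n,0)$. The kernel in (a) is finitely generated and vanishes at every prime, so it is zero. ∎

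### 5.3. A twisted Magnus expansion

Form the ring
$$\mathcal T=\prod_{k\ge0}P^{\otimes k}\otimes\mathbb Z[Q].$$
Tensors are multiplied by concatenation, and $qu=({}^qu)q$, where ${}^qu$ denotes the diagonal action of $q\in Q$. Give each component its tensor product filtration. For $u\in F_a(P^{\otimes k})$ we have
$$(q-1)u={}^qu\,(q-1)+({}^qu-u),\qquad {}^qu-u\in F_{a+1}(P^{\otimes k}).$$
It follows by induction that $F_a\mathcal T\cdot F_b\mathcal T\subset F_{a+b}\mathcal T$.

Let $\xi\in P$ be the coset $H$. Define
$$\rho(g)=g\quad(g\in B),\qquad \rho(g)=(1+\xi)^{-1}g(1+\xi)\quad(g\in C).$$
Since $H$ commutes with both $\xi$ and $C$, this defines a homomorphism $\rho:G\to\mathcal T^\times$. It sends the generators into $1+F_1\mathcal T$. Therefore
$$\rho(F_\kappa\mathbb Z[G])\subset F_\kappa\mathcal T.\tag{7}$$

**Lemma 5.3.** *There are isomorphisms $\lambda_k:\gamma_k(E)/\gamma_{k+1}(E)\to\operatorname{Lie}_k(M)$, compatible with brackets, such that $\lambda_1$ is $Q$-equivariant and*
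$$\rho(g)=1+\lambda_k(g)+(\text{components of tensor degree}>k)\qquad(g\in\gamma_k(E)).$$

*Proof.* The groups $B$ and $H\times C$ inject into $Q$. So $E$ acts freely on the Bass–Serre tree of $B*_H(H\times C)$, and it is the fundamental group of the quotient graph [Se]. That graph is the complete bipartite graph with vertex classes $C$ and $B/H$ and edge set $Q/H$. Its group of 1-chains is $P$, and its group of 1-cycles is $M$. Thus $E$ is free and $E^{\mathrm{ab}}\cong M$.

Write $\rho(g)=(1+\delta(g)+\cdots)\bar g$ with $\delta(g)\in P$. Then $\delta$ is the crossed homomorphism that vanishes on $B$ and equals ${}^g\xi-\xi$ for $g\in C$.

Orient the edges of the tree towards the vertices in $G/B$. The image in $P$ of the path from $B$ to $gB$ is also a crossed homomorphism of $g$, with the same values on $B$ and $C$. Hence $\delta|_E$ induces the equivariant isomorphism $E^{\mathrm{ab}}\cong M$.

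By the Magnus–Witt theorem [MKS, Chapter 5], the graded Lie ring of the free group $E$ is the free Lie ring on $E^{\mathrm{ab}}$. This gives $\lambda_k$. The formula follows because the leading term of a group commutator is the bracket of the leading terms. ∎

### 5.4. Comparing the two filtrations

For $\kappa=(n,i)$ with $n\ge1$, put
$$\gamma_\kappa(G)=\gamma_n(G)^{p^i}\gamma_{n+1}(G),\qquad D_\kappa(G)=G\cap(1+F_\kappa\mathbb Z[G]).$$
The homomorphism $L_n(G)\to I(G)^n/I(G)^{n+1}$ shows that $\gamma_\kappa(G)\subset D_\kappa(G)$.

For a subgroup $X\subset G$, write $\operatorname{gr}_kX=\lambda_k(X\cap\gamma_k(E))$. We claim that
$$\operatorname{gr}_k\gamma_\kappa(G)=\operatorname{gr}_kD_\kappa(G)=F_\kappa\operatorname{Lie}_k(M).\tag{8}$$

By (5) and the inclusion $E\subset\gamma_2(G)$, each element of $F_nM$ is represented by an element of $E\cap\gamma_n(G)$. Taking commutators, products and $p^i$-th powers gives
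$$F_\kappa\operatorname{Lie}_k(M)\subset\operatorname{gr}_k\gamma_\kappa(G).$$

Conversely, let $g\in D_\kappa(G)\cap\gamma_k(E)$. By (7) and Lemma 5.3,
$$\lambda_k(g)\otimes1\in F_\kappa(P^{\otimes k}\otimes\mathbb Z[Q]).$$
Apply the augmentation of $\mathbb Z[Q]$ and the filtered projection $P\to M$. This gives $\lambda_k(g)\in F_\kappa(M^{\otimes k})$. By Lemma 5.2(a), $\lambda_k(g)\in F_\kappa\operatorname{Lie}_k(M)$. This proves (8).

For large $k$ we have $\gamma_k(E)\subset\gamma_{2k}(G)\subset\gamma_\kappa(G)$. Hence (8) implies
$$E\cap D_\kappa(G)=E\cap\gamma_\kappa(G).\tag{9}$$

**Proof of Theorem A.** For cyclic vertex groups, we prove $D_\kappa(G)=\gamma_\kappa(G)$ by induction on $m$. The case $m=0$ is trivial.

The equality holds for $B$ by induction, and for $C$ because $C\cong I(C)/I(C)^2$. Projecting to the two factors shows that it holds for $Q$. The map $\gamma_\kappa(G)\to\gamma_\kappa(Q)$ is onto. So an element of $D_\kappa(G)$ can be multiplied by an element of $\gamma_\kappa(G)$ so as to lie in $E$. Now (9) completes the induction.

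Taking $i=0$ gives $D_n(G)=\gamma_n(G)$. Taking all $p$ and $i$ shows that $L_n(G)$ is a pure subgroup of the finitely generated abelian group $I(G)^n/I(G)^{n+1}$. It is therefore a direct summand. This covers all finitely generated graph products of abelian groups.

An arbitrary graph product of abelian groups is a direct limit of finitely generated ones. A relation $g-1\in I(G)^n$ already holds at some stage of the limit, so $g\in\gamma_n(G)$. ∎

**Proof of Theorem B.** For $n\ge2$ we have $L_n(Q)=L_n(B)$. Compute the index of $\gamma_{n,i+1}(G)$ in $\gamma_{n,i}(G)$ along the series $G\supset E\supset\gamma_2(E)\supset\cdots$. By (8) and Lemma 5.2(b),
$$\dim\frac{p^iL_n(G)}{p^{i+1}L_n(G)}=\dim\frac{p^iL_n(B)}{p^{i+1}L_n(B)}+\#\{(a,b):b\in\mathcal H_m,\ \operatorname{wt}(a,b)=(n,i)\}.$$
Remove the vertices one after another, and put $\mathcal H=\mathcal H_1\sqcup\dots\sqcup\mathcal H_m$. We obtain
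$$\dim\frac{p^iL_n(G)}{p^{i+1}L_n(G)}=\#\{(a,b):a\ge0,\ b\in\mathcal H,\ \operatorname{wt}(a,b)=(n,i)\}.\tag{10}$$

Define the profile of $b$ by letting $s_j\ge0$ be least such that each factor $x_j^\alpha$ occurring in $b$ has $\alpha<p^{s_j}$. Among the pairs $(s,r_j-s)$ coming from one vertex, only the one with largest $s$ affects $c$ and $W$. So if $b$ has profile $\mathbf s$, then
$$\operatorname{wt}(a,b)=\big(\deg b+W_{\mathbf s}(a),\ \min(a,c(\mathbf s))\big).$$
By (10), it remains to show that $\mathcal H$ has exactly $\nu_d(\mathbf s)$ elements of degree $d$ and profile at most $\mathbf s$.

Fix $\mathbf s$. For $J\subset[m]$, let $U_J=\sum_w\prod_k(\theta_{w_k}-1)$, summed over the classes of reduced words in $J$. These classes are the elements of the right-angled Coxeter group on $J$. The multivariable growth formula for that group [Da, Chapter 17] says
$$\frac1{U_J}=\sum_{\sigma\subset J\text{ a clique}}\ \prod_{j\in\sigma}\frac{1-\theta_j}{\theta_j}.\tag{11}$$

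Up to equivalence, a reduced word factors uniquely as an $S$-reduced word followed by a reduced word in $S$. So the elements of $\mathcal B_m$ of profile at most $\mathbf s$ have generating series
$$Y=(U_{[m-1]}/U_S-1)(\theta_m-1).$$
Separating the cliques that contain $m$ in (11) gives
$$\frac1{U_{[m]}}=\frac1{U_{[m-1]}}+\frac{1-\theta_m}{\theta_m\,U_S},
\qquad\text{so}\qquad 1-Y=\frac{\theta_m\,U_{[m-1]}}{U_{[m]}}.$$

By Witt's formula [Re], $1-Y=\prod_b(1-t^{\deg b})$, where $b$ runs over the elements of $\mathcal H_m$ of profile at most $\mathbf s$. The corresponding product over $\mathcal H$ telescopes to $\theta_1\cdots\theta_m/U_{[m]}$. By (11), this is the sum over cliques in (1). ∎

## 6. Proof of Theorem C

**Part 1.** By [VV, Proposition 6.3],
$$\prod_d(1-t^d)^{\dim(N_\Gamma)_d}=\sum_{J\subset[m]}(1-\chi(\mathcal K_J))\,t^{|J|}=\sum_\sigma(-t)^{|\sigma|}(1+t)^{m-|\sigma|},$$
where $\mathcal K_J$ is the full subcomplex on $J$. This is (1) for $p=2$ and $\mathbf s=(1,\dots,1)$.

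The group $L_n(RC_\Gamma)$ is a vector space over $\mathbb F_2$. Formula (2) with $p=2$ and $r=s=1$ gives
$$\dim L_n(RC_\Gamma)=\sum_{d\le n}\dim(N_\Gamma)_d=\dim(N_\Gamma[t])_n\qquad(n\ge2).$$
So the surjection $\psi$ is an isomorphism.

**Part 2.** Let $\mathfrak g$ be the Lie algebra defined by (R0)–(R3). By [VV, Theorem 3.5 and Lemma 3.8], squaring induces a linear operator $h$ on $L'(RC_\Gamma)$. It commutes with all adjoint operators and satisfies $h(A_iy)=A_i^2y$. Relations (R1)–(R3) follow at once, so $\mathfrak g$ maps onto $L(RC_\Gamma)$.

This map is bijective in degree one. By Part 1, it suffices to construct a graded surjection $N_\Gamma[t]\to\mathfrak g'$.

*Step 1: an operator on bracket monomials.* Embed the free Lie algebra $\mathfrak f$ over $\mathbb F_2$ in the free associative algebra on the $x_i$. In a formal bracket monomial $w$ of length at least 2, replace the letter $x_i$ in one position by $x_i^2$. Since $[x_i^2,y]=A_i^2y$, the result lies in $\mathfrak f$. Let $w^+$ be its image in $\mathfrak g$.

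This image does not depend on the position. For nested commutators, that is (R1) and (R2). In general, regard the positions of $w$ as distinct variables and expand $w$ as a sum of nested commutators. The resulting multilinear identity survives the substitution, which reduces us to the nested case.

In particular, $[u,v]^+=[u^+,v]$ if $u$ has length at least 2, and similarly for $v$.

*Step 2: it descends to $\mathfrak f'$.* The operation respects anticommutativity and the Jacobi identity, because these are multilinear. It remains to check that $[u,u]^+=0$ for each monomial $u$.

For a generator, $[x_i^2,x_i]=0$. Otherwise expand $u=\sum u_k$ into nested commutators as in Step 1, so that
$$[u,u]^+=\sum_{k,l}[u_k^+,u_l].$$
The diagonal terms vanish by (R3). The others cancel in pairs, since $[u_k^+,u_l]=[u_k,u_l]^+=[u_l^+,u_k]$. We obtain a linear map $\mathfrak f'\to\mathfrak g'$ that commutes with adjoint operators.

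*Step 3: it descends to $\mathfrak g'$.* We check the relators.

- For (R0), $[x_i,x_j]^+=A_i[x_i,x_j]=0$.
- For (R1), put $u=[x_i,x_j]$. The two sides $A_iu$ and $A_ju$ map to $A_iA_ju$ and $A_jA_iu$, which differ by $[u,u]=0$.
- Both sides of (R2) map to $A_i^2A_j^2y$.
- The left side of (R3) maps to $[A_i^2y,A_i^2y]=0$.

So we have an operator $h$ of degree one on $\mathfrak g'$ that commutes with adjoint operators. It defines a homomorphism $N_\Gamma[t]\to\mathfrak g'$ by $ut^k\mapsto h^k(u)$.

*Step 4: surjectivity.* This step follows the argument of [VV, §3]. For $J\subset[m]$, let $\mathfrak n_J$ be the smallest $h$-stable subalgebra of $\mathfrak g'$ containing the nested commutators with distinct letters from $J$. The image of $N_\Gamma[t]$ is $\mathfrak n_{[m]}$.

We claim that $A_i\mathfrak n_J\subset\mathfrak n_{J\cup\{i\}}$. Since $A_i$ is a derivation commuting with $h$, it suffices to check this on a generating commutator $y$. It is clear if $x_i$ does not occur in $y$. In particular, the claim holds when $i\notin J$.

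If $x_i$ occurs, the Jacobi identity reduces us to $y=A_{j_1}\cdots A_{j_k}x_i$ with distinct letters. We use induction on $k$. If $k=1$, then $A_iy=h(y)$. Otherwise write $y=A_jy'$, so that
$$A_iy=[[x_i,x_j],y']+A_j(A_iy').$$
The first term lies in $\mathfrak n_J$. By induction $A_iy'\in\mathfrak n_{J\setminus\{j\}}$, so the second term lies in $\mathfrak n_J$ by the case already proved.

Thus $\mathfrak n_{[m]}$ is an ideal containing all $[x_i,x_j]$, and it equals $\mathfrak g'$. ∎
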